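\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On Inverse Scattering on an Energy Interval for Potentials with an Arbitrary Short-Range Behaviour at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the scattering matrix of a Schr\"odinger operator in $\R^d$, $d\ge2$, is known on a set of energies of positive measure, such as a short interval. The electric potential is continuous and $O(|x|^{-\rho})$, $\rho>1$, and needs no regularity at infinity. We prove that these data determine it at every point if a nonzero, analytic, exponentially decaying magnetic field is present, however weak; the field is determined too. Without a magnetic field, we prove uniqueness for every non-central member of the class of potentials that are central up to an exponentially decaying term. Finally, every such short-range potential is determined by two sets of data, taken with and without one compactly supported nonnegative perturbation.
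\end{abstract}

\section{Introduction}

{\bf 1.1 Background.}
A short-range potential is determined by the high-energy limit of its scattering matrix \cite{fa,ew}. Much less is known if the energy stays bounded. For $d\ge3$, one energy suffices for exponentially decaying potentials \cite{no1,er}. Without such decay it does not: there are central oscillating potentials of order $|x|^{-3/2}$ in $\R^3$ (see \cite{cs}) and Schwartz potentials in $\R^2$ \cite{gn} that are transparent at a given energy.

Weder and Yafaev \cite{wy} treated potentials that are asymptotic sums of homogeneous functions. They showed that, for $d\ge3$, one energy determines such a potential up to a Schwartz remainder. This remainder is determined too if, outside a ball, the potential equals a finite \cite{wy} or a convergent \cite{we} sum of homogeneous terms.

One may hope to remove the conditions at infinity by using an interval of energies. For potentials that are $O(|x|^{-d-\varepsilon})$, the data on an interval with upper end $\lambda$ determine the Fourier transform of the potential in the ball of radius $2\sqrt\lambda$ \cite{hn,no2}. Interval data also distinguish a rapidly decaying potential from zero \cite{gn}. Feldman, Salo and Uhlmann \cite[Question~1.4.7]{fsu} ask whether they determine an arbitrary real Schwartz potential. Qiu, Xu and Zhao \cite{qxz} note that the answer is positive if the difference of the two potentials decays quasi-analytically. They also prove uniqueness in $\R^3$, for decay faster than $|x|^{-5/2}$, from {\it near-field} data on an interval of sufficiently high energies. Apart from the comparison with zero, the uniqueness theorems that we know for far-field data at bounded energies all rest on analyticity or quasi-analytic decay at infinity.

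\bigskip
{\bf 1.2 Setting the problem.}
We consider the operator
\[
H=(i\nabla+A(x))^2+V(x)\quad\text{in } L^2(\R^d),\qquad d\ge2 .
\]
Its scattering matrix at the energy $k^2$ is denoted by $S(k;V,A)$, or by $S(k;V)$ if $A=0$. It is given for $k$ in a set $\Lambda\subset(0,\infty)$ of positive Lebesgue measure, which is fixed throughout. Put $\jx=(1+|x|^2)^{1/2}$. We use three classes of real coefficients.
\begin{itemize}
\item $\cV$ consists of all continuous $V$ with $|V(x)|\le C\jx^{-\rho}$ for some $\rho>1$.
\item $\cE$ consists of all continuous $W$ with $|W(x)|\le Ce^{-a|x|}$ for some $a>0$.
\item $\cA$ consists of all vector fields $A$ that extend holomorphically to a tube $|\im z|<\delta$ and satisfy there $|A(z)|\le Ce^{-a|\operatorname{Re} z|}$, for some $a,\delta>0$.
\end{itemize}

For $V\in\cV$ the scattering matrix is in general not analytic in the energy or in the angles. Moreover, if $\Lambda$ is bounded, the Born approximation contains no information on the Fourier transform of $V$ outside a ball. Uniqueness therefore has to come from multiple scattering.

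\bigskip
{\bf 1.3 Main results.}
We show that the data determine the whole potential as soon as a symmetry that holds at infinity is suitably broken at finite distance.

Every real electric potential is invariant under time reversal, and a magnetic field breaks this symmetry. Theorem~4.1 states that, for $V\in\cV$ and $A\in\cA$ with $\curl A\neq0$, the data on $\Lambda$ determine both $V$ and $\curl A$. The field is unknown and may be arbitrarily weak, for example that of $A=(\varepsilon e^{-|x|^2},0,\dots,0)$. Nothing else is required of $V$. In particular, the Schwartz remainder left open in \cite{wy} is determined, and so are the oscillating tails of the transparent potentials.

For $A=0$ we use spatial symmetries. Consider all sums of a central potential from $\cV$ and a potential from $\cE$. This class contains the continuous exponentially decaying potentials as well as the central transparent ones. Theorem~4.2 states that, within it, every potential that is not exactly central is determined by the data on $\Lambda$. No genericity condition is imposed, and the non-central part may have compact support. Theorem~4.3 treats tails with only one symmetry, such as arbitrary even tails, under an explicit non-degeneracy condition.

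If $A=0$ and the tail has no symmetry, two measurements suffice. Let $W\in\cE$ be nonnegative and nonzero, for example a small bump. Theorem~4.5 states that $S(k;V+W)-S(k;V)$, $k\in\Lambda$, determines both $W$ and an arbitrary $V\in\cV$.

These theorems do not settle the question of \cite{fsu} in its original form. For one measurement with $A=0$, they leave open exactly central potentials and tails without symmetry. In Theorems~4.2 and~4.3 both of the potentials compared must have the symmetry at infinity.

The proofs have two steps. First, the {\it difference} of the scattering matrices of two operators that differ by an exponentially decaying term continues analytically in the energy, whatever their common tail (Theorem~3.2). Applied to $H$ and to its image under a symmetry, this gives the non-symmetric part of the scattering matrix at all energies. Second, this part determines the rest. For $A=0$ we derive this from unitarity.

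The first step is a relative of the forward dispersion relation \cite{kh}. The Phragm\'en--Lindel\"of argument in Lemma~3.1 is like the one used in \cite{qxz} for plane waves; we use spherical waves, which allows every $\rho>1$. Additional scatterers were used in \cite{no3} for a different purpose, the recovery of phases. The high-energy limits in Proposition~3.3 are of a well-known type \cite{fa,ew,ya1}. Section~2 fixes the notation, Section~3 treats the direct problem, and Section~4 contains the uniqueness theorems.

\section{Basic Notions}

{\bf 2.1 Scattering theory.}
Let $V\in\cV$ and $A\in\cA$. By Cauchy's estimates, all derivatives of $A$ decay exponentially. We write $H=-\Delta+Q$, where
\[
Q=2iA\cdot\nabla+i\operatorname{div}A+|A|^2+V=\sum_{|\alpha|\le1}q_\alpha(x)\partial^\alpha .
\]
Fix $s$ such that $1<2s<\rho$ for all the potentials under consideration. Let $L^2_s$ be the space with norm $\|\jx^sf\|$, and let $\|\cdot\|_s$ be the norm of operators from $L^2_s$ to $L^2_{-s}$. Scalar products are linear in the first argument.

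We use the following standard facts \cite{ag,ya2}. For $k>0$ the limit $R_0(k)=(-\Delta-k^2-i0)^{-1}$ exists, and
\begin{equation}\label{free}
\|\partial^\alpha R_0(k)\|_s\le Ck^{|\alpha|-1},\qquad |\alpha|\le1,\quad k\ge1 .
\end{equation}
Since $H$ has no positive eigenvalues \cite{kt}, the operator $I+QR_0(k)$ is invertible in $L^2_s$ for every $k>0$, and $R(k)=(H-k^2-i0)^{-1}=R_0(I+QR_0)^{-1}$. Moreover,
\begin{equation}\label{res}
\|R(k)\|_s=O(k^{-1}),\qquad k\to\infty .
\end{equation}
For $V=0$ this estimate is contained in \cite{ro}, and $V$ is added by a Neumann series.

For $g\in L^2(\Sp)$ put
\[
(E(k)g)(x)=2^{-1/2}(2\pi)^{-d/2}k^{(d-2)/2}\int_{\Sp}e^{ik\,x\cdot\omega}g(\omega)\,d\omega,
\qquad \Psi=E-RQE .
\]
Then $\Psi g$ solves $(H-k^2)u=0$, and
\begin{equation}\label{LS}
\Psi+R_0Q\Psi=E,\qquad 2\pi i\,EE^*=R_0-R_0^*,\qquad 2\pi i\,\Psi\Psi^*=R-R^* .
\end{equation}
In particular, $\|\jx^{-s}\Psi(k)\|=O(k^{-1/2})$. The scattering matrix is
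\[
S=I-2\pi i\,E^*Q\Psi=I-2\pi i\,E^*(I+QR_0)^{-1}QE .
\]
It is unitary in $L^2(\Sp)$, and $S-I$ is compact.

Let primes refer to a second pair $(V',A')$. The first equation in (\ref{LS}) gives
\begin{equation}\label{two}
\Psi=\Psi'+R(Q'-Q)\Psi',\qquad Q'\Psi'-Q\Psi=(I+QR_0)^{-1}(Q'-Q)\Psi' .
\end{equation}
The second gives $SE^*=E^*(I+QR_0)^{-1}(I+QR_0^*)$, that is, $S\Psi^*=E^*(I+QR_0)^{-1}$. Hence
\begin{equation}\label{diff}
S'-S=-2\pi i\,E^*(I+QR_0)^{-1}(Q'-Q)\Psi'=-2\pi i\,S\Psi^*(Q'-Q)\Psi' .
\end{equation}
Put $(\cC h)(\omega)=\overline{h(-\omega)}$, so that $\overline{Eh}=E\cC h$, and let $\widetilde Q,\widetilde\Psi$ correspond to $(V,-A)$. With respect to the bilinear form $\int uv\,dx$, the transposes of $R_0$ and $Q$ are $R_0$ and $\widetilde Q$. Thus (\ref{diff}) can be written as
\begin{equation}\label{bil}
\langle(S'-S)g,h\rangle=-2\pi i\int_{\R^d}\bigl((Q'-Q)\Psi'g\bigr)\,\bigl(\widetilde\Psi\cC h\bigr)\,dx .
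\end{equation}

\bigskip
{\bf 2.2 Symmetries.}
For $\gamma\in O(d)$ let $(U_\gamma g)(\omega)=g(\gamma\omega)$. Covariance under $O(d)$ and under time reversal means that
\begin{equation}\label{sym}
S(k;V\circ\gamma)=U_\gamma S(k;V)U_\gamma^{-1},\qquad S(k;V,-A)=\cC S(k;V,A)^*\cC .
\end{equation}
If $Z_x$ is multiplication by $e^{-ik\,x\cdot\omega}$, then $Z_x^*S(k;V,A)Z_x$ is the scattering matrix for $V(\cdot+x)$, $A(\cdot+x)$. If $A_1,A_2\in\cA$ have the same curl, then $A_1-A_2$ is the gradient of a Schwartz function, and $S(k;V,A_1)=S(k;V,A_2)$ by gauge invariance.

Let $P_l$ be the projection onto the spherical harmonics of degree $l$. These subspaces are irreducible and pairwise inequivalent under $O(d)$. By Schur's lemma, a bounded operator commuting with all $U_\gamma$ has the form $\sum_l\mu_lP_l$ with $\mu_l\in\mathbb C$.

\bigskip
{\bf 2.3 The X-ray transform.}
For $x\in\R^d$ and $\omega\in\Sp$ we set
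\[
XV(x,\omega)=\int_{\R}V(x+t\omega)\,dt,\qquad XA(x,\omega)=\int_{\R}\omega\cdot A(x+t\omega)\,dt .
\]
These functions are continuous, and $XA$ is real-analytic in $x$.

\begin{lemma}\label{xray}
{\rm (i)} If $V\in\cV$ has zero integrals over all lines of a two-dimensional plane, then $V=0$ on this plane.

{\rm (ii)} If $A\in\cA$ and $XA(\cdot,\omega)=0$ for all $\omega$ in a nonempty open set $\mathcal O\subset\Sp$, then $\curl A=0$.
\end{lemma}

\begin{proof}
(i) The restriction $v$ of $V$ to the plane belongs to $L^p(\R^2)$ for some $p\in(1,2)$. Averaging over the directions gives $v*|x|^{-1}=0$, and this Riesz potential is injective on $L^p(\R^2)$.

(ii) Taking Fourier transforms, we get $\omega\cdot\widehat A(\xi)=0$ for $\omega\in\mathcal O$ and $\xi\perp\omega$. The set of $\xi\neq0$ for which $\xi^\perp$ meets $\mathcal O$ is open and nonempty, and for such $\xi$ the set $\xi^\perp\cap\mathcal O$ spans $\xi^\perp$. So $\widehat A(\xi)$ is parallel to $\xi$ there. Thus the Fourier transform of $\curl A$, which is analytic, vanishes on an open set.
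\end{proof}

\section{The Direct Problem}

{\bf 3.1 Continuation in the energy.}
We call a function on $(0,\infty)$ {\it causal} if, for every compact interval $J\subset(0,\infty)$, it extends continuously to some rectangle $J+i[0,\varepsilon]$, holomorphically in the interior. An operator function is causal if all its matrix elements are. By the boundary uniqueness theorem of F. and M. Riesz, a causal function that vanishes on a set of positive measure vanishes identically.

For $k>0$ and $|\alpha|\le1$, consider the operators
\[
G_\alpha(k)=\jx^{-s}e^{ik|x|}\partial^\alpha R_0(k)e^{-ik|x|}\jx^{-s},\qquad
E_\alpha(k)=\jx^{-s}e^{ik|x|}\partial^\alpha E(k),
\]
with values in $L^2(\R^d)$.

\begin{lemma}\label{cont}
The functions $G_\alpha$ and $E_\alpha$ extend to bounded operators that are holomorphic for $\im k>0$ and norm continuous for $\im k\ge0$, $k\ne0$.
\end{lemma}

\begin{proof}
The operator $R_0(k)$ is the convolution with
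\[
r_k(x)=\frac i4\Bigl(\frac{k}{2\pi|x|}\Bigr)^{d/2-1}H^{(1)}_{d/2-1}(k|x|).
\]
For $\im k\ge0$, $k\neq0$ and $|\alpha|\le1$, the usual bounds on Hankel functions give
\[
|\partial^\alpha r_k(x)|\le C(|k|+|k|^{-1})^d\,(1+|x|^{1-d})\,e^{-|x|\im k}.
\]
Let $\chi_n$ be the characteristic function of the ball $|x|<n$. Let $F_n(k)$ denote either $\chi_nG_\alpha(k)\chi_n$ or $\chi_nE_\alpha(k)$, defined for complex $k$ by its kernel. It is holomorphic for $\im k>0$ and norm continuous for $\im k\ge0$, $k\ne0$. Since
\[
|x|+|x-y|-|y|\ge0\qquad\text{and}\qquad |x|+x\cdot\omega\ge0,
\]
the exponential factors in the kernels are bounded by $1$. Hence $\|F_n(k)\|\le C_n(|k|+|k|^{-1})^d$.

For real $k\ne0$ we claim that $\|F_n(k)\|\le C(|k|+|k|^{-2})$, with $C$ independent of $n$. The factors $e^{\pm ik|x|}$ are now unitary, and complex conjugation reduces negative $k$ to positive $k$. For $G_\alpha$ and $k\ge1$ we use (\ref{free}). For $k<1$, the dilation $x\mapsto kx$ and the inequality $\jx^{-s}\le\langle kx\rangle^{-s}$ give $\|\partial^\alpha R_0(k)\|_s\le k^{|\alpha|-2}\|\partial^\alpha R_0(1)\|_s$. For $E_\alpha$ we use $\partial^\alpha E=E\,(ik\omega)^\alpha$ and $\pi\|\jx^{-s}E\|^2\le\|R_0\|_s$.

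The function $k^{d+1}(k+i)^{-d-2}F_n(k)$ is therefore continuous and polynomially bounded in the closed upper half-plane, and bounded on the real axis uniformly in $n$. The Phragm\'en--Lindel\"of theorem, applied to its matrix elements, yields
\[
\|F_n(k)\|\le C|k+i|^{d+2}|k|^{-d-1},\qquad \im k\ge0,
\]
with $C$ independent of $n$. The same is true if $s$ is replaced by $s'\in(1/2,s)$. It follows that $\|F_m(k)-F_n(k)\|=O(n^{s'-s})$ for $m>n$, locally uniformly in $k\neq0$. The limit of $F_n$ is the required extension.
\end{proof}

\begin{theorem}\label{causal}
Let $V,V'\in\cV$ and $A,A'\in\cA$, and suppose that $V'-V\in\cE$. Then the function $S(k;V',A')-S(k;V,A)$ is causal.
\end{theorem}

\begin{proof}
The functions $b_\alpha=\jx^{2s}q_\alpha$ are bounded. For $k>0$ put $f(k)=\jx^se^{ik|x|}Q\Psi(k)g$. By (\ref{LS}),
\[
\Bigl(I+\sum_{|\alpha|\le1}b_\alpha G_\alpha(k)\Bigr)f(k)=\sum_{|\alpha|\le1}b_\alpha E_\alpha(k)g .
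\]
For $k>0$ the operator on the left is similar to $I+QR_0(k)$, so it is invertible. Given a compact interval $J$, Lemma~\ref{cont} shows that it remains invertible on some rectangle $J+i[0,\varepsilon]$. Hence $f(k)$ and
\begin{equation}\label{ext}
\jx^{-s}e^{ik|x|}\partial^\alpha\Psi(k)g=E_\alpha(k)g-G_\alpha(k)f(k),\qquad|\alpha|\le1,
\end{equation}
extend to this rectangle as continuous $L^2$-valued functions, holomorphic in the interior. The same holds for $\Psi'$ and $\widetilde\Psi$.

The right-hand side of (\ref{bil}) is a sum of integrals. Each integrand is the product of two functions of the form (\ref{ext}) and a factor $\jx^{2s}e^{-2ik|x|}(q'_\alpha-q_\alpha)$. Since $|q'_\alpha-q_\alpha|\le Ce^{-a|x|}$, this factor is an $L^\infty$-valued holomorphic function for $\im k<a/2$.
\end{proof}

\bigskip
{\bf 3.2 High-energy limits.}
We say that a family $T(k)$ of operators in $L^2(\Sp)$ has the {\it limit symbol} $t(x,\omega)$ if, for every $x\in\R^d$, the operators $Z_x^*T(k)Z_x$ converge strongly as $k\to\infty$ to multiplication by $t(x,\cdot)$.

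\begin{prop}\label{high}
Let $V\in\cV$ and $A\in\cA$. Then $S(k;V,A)$ has the limit symbol $e^{iXA}$, and $2ik\bigl(S(k;V,A)-S(k;0,A)\bigr)$ has the limit symbol $e^{iXA}XV$. In particular, $2ik(S(k;V)-I)$ has the limit symbol $XV$.
\end{prop}

\begin{proof}
By translation covariance we may take $x=0$.

Suppose first that $V$ is a Schwartz function. We use Yafaev's high-energy expansion \cite{ya1}; its formulae are reproduced in \cite[Section~3.1]{wy}. It states the following, up to errors $O(k^{-M})$ in the kernel, with $M$ arbitrary. The kernel of $S(k;V,A)$ vanishes away from the diagonal, and for $\nu,\omega$ near a point $\omega_0$ it equals
\[
\Bigl(\frac k{2\pi}\Bigr)^{d-1}\int_{\omega_0^\perp}e^{ik\,y\cdot(\omega-\nu)}\sum_{n=0}^{n(M)}(2ik)^{-n}a_n(y,\nu,\omega)\,dy .
\]
The $a_n$ are smooth symbols of order zero in $y$. The function $a_0$ does not depend on $V$, and $a_0(y,\omega,\omega)=(\omega\cdot\omega_0)e^{iXA(y,\omega)}$. The contribution of $V$ to $a_1(y,\omega,\omega)$ is $a_0(y,\omega,\omega)XV(y,\omega)$.

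The factor $\omega\cdot\omega_0$ is the Jacobian of the projection of the sphere onto $\omega_0^\perp$. So the two families in the proposition are semiclassical pseudodifferential operators of order zero, with parameter $k^{-1}$ and principal symbols $e^{iXA}$ and $e^{iXA}XV$. Such operators converge strongly to multiplication by the principal symbol at $y=0$.

Now let $V\in\cV$, and let $S,\Psi$ correspond to $(0,A)$. By (\ref{diff}), (\ref{two}) and (\ref{res}),
\begin{equation}\label{born}
2ik\bigl(S(k;V,A)-S(k;0,A)\bigr)=B_V(k)+O(k^{-1}),\qquad B_V=4\pi k\,S\Psi^*V\Psi,
\end{equation}
in the operator norm. The operator $B_V$ is linear in $V$, and for large $k$
\begin{equation}\label{bound}
\|B_V(k)\|\le C\sup_x\jx^{2s}|V(x)| .
\end{equation}
The function $XV$ satisfies the same bound. Since $V$ is continuous and $2s<\rho$, it is a limit of real Schwartz functions in this weighted norm. This proves the second assertion. The first follows from the case $V=0$ and (\ref{born}).
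\end{proof}

\bigskip
{\bf 3.3 Coupling of partial waves.}
Put $\zeta(\omega)=\omega_1+i\omega_2$ and $e_l=c_l\zeta^l$, where $c_l^{-2}=2\pi^{d/2}\,l!/\Gamma(l+d/2)$. Then $e_l$ is a normalized spherical harmonic of degree $l$. The numbers $c_l$ grow at most polynomially, and $c_{l+1}/c_l\to1$. The measures $|e_l|^2d\omega$ converge weakly to the measure $d\varphi/2\pi$ on the circle $\theta(\varphi)=(\cos\varphi,\sin\varphi,0,\dots,0)$.

Fix $V\in\cV$, $b>0$ and an integer $j\ge1$, and let $k=l/b$. We claim that
\begin{equation}\label{beam}
\lim_{l\to\infty}2ik\langle S(k;V)e_l,e_{l+j}\rangle
=\frac1{2\pi}\int_0^{2\pi}XV\bigl(-b\,\theta'(\varphi),\theta(\varphi)\bigr)e^{-ij\varphi}\,d\varphi .
\end{equation}
By (\ref{born}) with $A=0$, it suffices to find the limit of $\langle B_Ve_l,e_{l+j}\rangle$. By (\ref{bound}), we may assume that $\widehat V(p)=\int e^{-ip\cdot x}V(x)\,dx$ belongs to $C_0^\infty$. Since now $B_V=4\pi kE^*VE$,
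\[
(B_Ve_l)(\omega)=\Bigl(\frac k{2\pi}\Bigr)^{d-1}\int_{\Sp}\widehat V(k(\omega-\nu))\,e_l(\nu)\,d\nu .
\]
On the support of the integrand write $\nu=(1-|p|^2/k^2)^{1/2}\omega-p/k$, where $p\in\omega^\perp$ is bounded. Then $k(\omega-\nu)=p+O(k^{-1})$ and $d\nu=k^{1-d}(1+O(k^{-2}))\,dp$.

If $|\zeta(\omega)|<1/2$, then $|e_l(\nu)|\le c_l(2/3)^l$ for large $l$, which is negligible. If $|\zeta(\omega)|\ge1/2$, then, uniformly,
\[
e_l(\nu)=e_l(\omega)\Bigl(1-\frac{\zeta(p)}{k\zeta(\omega)}+O(k^{-2})\Bigr)^l
=e_l(\omega)\Bigl(e^{-b\zeta(p)/\zeta(\omega)}+O(l^{-1})\Bigr).
\]
On this set we thus have $B_Ve_l=(m+O(l^{-1}))e_l$, with the continuous function
\[
m(\omega)=(2\pi)^{1-d}\int_{\omega^\perp}\widehat V(p)\,e^{-b\zeta(p)/\zeta(\omega)}\,dp .
\]
For $\omega=\theta(\varphi)$ and $p\perp\omega$ we have $\zeta(p)/\zeta(\omega)=i\,p\cdot\theta'(\varphi)$. Fourier inversion in $\omega^\perp$ gives $m(\theta)=XV(-b\theta',\theta)$. As $e_l\overline{e_{l+j}}=(c_{l+j}/c_l)|e_l|^2\,\overline\zeta^{\,j}$, relation (\ref{beam}) follows.

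\begin{prop}\label{couple}
Let $V=V^0+W$, where $V^0\in\cV$ is central and $W\in\cE$. If $V$ is not central, then there are integers $j\ge1$ and $l_0$ such that, for almost every $k>0$,
\[
P_{l+j}S(k;V)P_l\neq0\qquad\text{for all } l\ge l_0 .
\]
\end{prop}

\begin{proof}
Choose the coordinates so that the restriction of $V$ to the $(x_1,x_2)$-plane is not central. Suppose that $XV(-b\theta',\theta)$ did not depend on $\varphi$ for any $b>0$. Then, for every rotation $\gamma$ of this plane, $V\circ\gamma-V$ would have zero integrals over all its lines. This contradicts Lemma~\ref{xray}(i). Since $XV$ is real, the right-hand side of (\ref{beam}) is therefore nonzero for some $b>0$ and $j\ge1$.

Consequently, for every sufficiently large $l$, the function
\[
\langle S(k;V)e_l,e_{l+j}\rangle=\bigl\langle\bigl(S(k;V)-S(k;V^0)\bigr)e_l,e_{l+j}\bigr\rangle
\]
is nonzero at $k=l/b$. It is causal by Theorem~\ref{causal}, so its zeros form a set of measure zero. It remains to take the union of these sets over $l$.
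\end{proof}

\section{The Inverse Problem}

{\bf 4.1 Arbitrary potentials in a magnetic field.}
We begin with the time-reversal symmetry.

\begin{theorem}\label{mag}
Let $V_1,V_2\in\cV$ and $A_1,A_2\in\cA$, and suppose that $\curl A_1$ is not identically zero. If
\[
S(k;V_1,A_1)=S(k;V_2,A_2),\qquad k\in\Lambda,
\]
then $\curl A_1=\curl A_2$ and $V_1(x)=V_2(x)$ for all $x\in\R^d$.
\end{theorem}

\begin{proof}
By (\ref{sym}), the scattering matrices for $(V_1,-A_1)$ and $(V_2,-A_2)$ also coincide on $\Lambda$. Hence
\begin{equation}\label{nonrec}
S(k;V_1,A_1)-S(k;V_1,-A_1)=S(k;V_2,A_2)-S(k;V_2,-A_2)
\end{equation}
for $k\in\Lambda$. Both sides are causal by Theorem~\ref{causal}, so (\ref{nonrec}) holds for all $k>0$.

Comparing the limit symbols, we find that $\sin XA_1=\sin XA_2$. For fixed $\omega$, the functions $XA_n(y,\omega)$ are analytic in $y\in\omega^\perp$ and tend to zero at infinity. They are thus equal for large $|y|$, and hence everywhere. Lemma~\ref{xray}(ii) gives $\curl A_1=\curl A_2$. By gauge invariance we may replace $A_2$ by $A=A_1$ in (\ref{nonrec}), which becomes
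\[
S(k;V_1,A)-S(k;V_2,A)=S(k;V_1,-A)-S(k;V_2,-A).
\]
We multiply by $2ik$ and use Proposition~\ref{high} again. The result is
\[
X(V_1-V_2)\,\sin XA=0 .
\]
By Lemma~\ref{xray}(ii), $XA(\cdot,\omega)$ is not identically zero for a dense set of $\omega$. For these $\omega$ the analytic function $\sin XA(\cdot,\omega)$ is not identically zero either, because $XA$ tends to zero at infinity in $\omega^\perp$. Its zeros are then nowhere dense. By continuity $X(V_1-V_2)=0$, and Lemma~\ref{xray}(i) completes the proof.
\end{proof}

\bigskip
{\bf 4.2 Potentials with a central tail.}
From now on $A=0$. We write $S_n=S(k;V_n)$ and $D=S_1-S_2$. By Proposition~\ref{high}, the family $2ikD$ has the limit symbol $X(V_1-V_2)$.

\begin{theorem}\label{central}
Let each of $V_1$ and $V_2$ be the sum of a central potential from $\cV$ and a potential from $\cE$. Suppose that $V_1$ is not central. If $S(k;V_1)=S(k;V_2)$ for $k\in\Lambda$, then $V_1(x)=V_2(x)$ for all $x\in\R^d$.
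\end{theorem}

\begin{proof}
For every $\gamma\in O(d)$ we have $V_n\circ\gamma-V_n\in\cE$. By (\ref{sym}) and Theorem~\ref{causal}, the function
\[
U_\gamma DU_\gamma^{-1}-D=\bigl(S(k;V_1\circ\gamma)-S_1\bigr)-\bigl(S(k;V_2\circ\gamma)-S_2\bigr)
\]
is causal. It vanishes on $\Lambda$, and hence for all $k>0$. Therefore $D(k)=\sum_l\mu_l(k)P_l$. Since $D(k)$ is compact, $\mu_l(k)\to0$ as $l\to\infty$.

The unitarity of $S_1$ and $S_2$ gives
\[
S_1D^*D=2S_1-S_2-S_1S_2^*S_1=DD^*S_1 .
\]
As $D^*D=DD^*=\sum_l|\mu_l|^2P_l$, this means that
\[
\bigl(|\mu_l(k)|^2-|\mu_{l'}(k)|^2\bigr)\,P_{l'}S(k;V_1)P_l=0\qquad\text{for all } l,l' .
\]
Take $j$ and $l_0$ from Proposition~\ref{couple}, applied to $V_1$. For almost every $k$ we obtain $|\mu_{l+j}(k)|=|\mu_l(k)|$ for all $l\ge l_0$. A periodic sequence that tends to zero is zero. So, for almost every $k$, the rank of $D(k)$ is at most $M=\sum_{l<l_0}\operatorname{rank}P_l$, a number independent of $k$.

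A strong limit of operators of rank at most $M$ has rank at most $M$. Thus, for each $x$, multiplication by $X(V_1-V_2)(x,\cdot)$ has finite rank in $L^2(\Sp)$. This forces $X(V_1-V_2)=0$, and we apply Lemma~\ref{xray}(i).
\end{proof}

Hence two different potentials of this class can have the same data on $\Lambda$ only if both are exactly central.

\bigskip
{\bf 4.3 Tails with one symmetry.}
If the tail is invariant under a single orthogonal map, Schur's lemma is no longer available. Unitarity still gives a relation between the limit symbols.

\begin{theorem}\label{one}
Let $V_1,V_2\in\cV$ and $\gamma\in O(d)$ be such that $W_n=V_n\circ\gamma-V_n\in\cE$ for $n=1,2$. Suppose that $XW_1\neq0$ on a dense subset of $\R^d\times\Sp$. If $S(k;V_1)=S(k;V_2)$ for $k\in\Lambda$, then $V_1(x)=V_2(x)$ for all $x\in\R^d$.
\end{theorem}

\begin{proof}
The functions $U_\gamma S_nU_\gamma^{-1}-S_n$, $n=1,2$, are causal and agree on $\Lambda$. So they have a common value $N(k)$ for all $k>0$. Since $S_n$ and $S_n+N$ are unitary, $S_n^*N+N^*S_n+N^*N=0$. Subtracting these two identities, we get
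\[
\operatorname{Re}\,\langle Dh,Nh\rangle=0,\qquad h\in L^2(\Sp).
\]
We take $h=Z_xg$, multiply by $4k^2$ and let $k\to\infty$. By Proposition~\ref{high},
\[
\int_{\Sp}X(V_1-V_2)(x,\omega)\,XW_1(x,\omega)\,|g(\omega)|^2\,d\omega=0
\]
for all $x$ and $g$. Thus $X(V_1-V_2)$ vanishes on a dense set, and hence everywhere.
\end{proof}

For example, with $\gamma=-I$, one may take for $V_1$ any even potential from $\cV$ plus $\varepsilon x_1e^{-|x|^2}$, $\varepsilon\ne0$. It is determined among all potentials from $\cV$ whose odd part decays exponentially.

\bigskip
{\bf 4.4 Two measurements.}
Finally, let $V\in\cV$ be arbitrary, and let $W\in\cE$ be nonnegative and not identically zero. Put
\[
S=S(k;V),\qquad S'=S(k;V+W),\qquad N=S'-S .
\]
If $W$ has compact support, the argument of subsection~4.3 reaches only the lines that meet this support. We use instead the fact that a perturbation of one sign moves the spectrum of the scattering matrix in one direction, an idea that goes back to Birman and Krein (see \cite{ya2}).

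Take $k$ so large that $K=W^{1/2}R(k)W^{1/2}$ has norm at most $1/2$; this is possible by (\ref{res}). Let $w=W^{1/2}\Psi'g$. By (\ref{two}) we have $W^{1/2}\Psi g=w+Kw$, and (\ref{diff}) gives
\begin{equation}\label{sign}
\im\langle S^*S'g,g\rangle=-2\pi\operatorname{Re}\,\langle w,w+Kw\rangle\le-\pi\|w\|^2 .
\end{equation}
If $w=0$, then the solution $\Psi'g$ vanishes on an open set, and hence everywhere by unique continuation. In that case $Eg=0$ by (\ref{LS}), and so $g=0$.

It follows from (\ref{sign}) that $S^*S'=e^{-i\Theta}$, where $0\le\Theta\le\pi$ and $\Theta$ is injective. Therefore
\[
N=S(e^{-i\Theta}-I)=\bigl(-iSe^{-i\Theta/2}\bigr)\bigl(2\sin(\Theta/2)\bigr).
\]
The first factor is unitary, and the second is nonnegative and injective. So this is the unique polar decomposition of $N$. Solving for $S$, we obtain the following formula.

\begin{prop}\label{polar}
Let $V\in\cV$, $W\in\cE$, $W\ge0$ and $W\not\equiv0$. For all sufficiently large $k$, the polar decomposition $N=U|N|$ of $N=S(k;V+W)-S(k;V)$ satisfies
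\begin{equation}\label{formula}
S(k;V)=U\Bigl(i\bigl(I-\tfrac14|N|^2\bigr)^{1/2}-\tfrac12|N|\Bigr).
\end{equation}
\end{prop}

The right-hand side of (\ref{formula}) involves only the causal function $N$. This yields our last result.

\begin{theorem}\label{probe}
Let $V_1,V_2\in\cV$ and $W_1,W_2\in\cE$, with $W_1\ge0$ and $W_1\not\equiv0$. If
\[
S(k;V_1+W_1)-S(k;V_1)=S(k;V_2+W_2)-S(k;V_2),\qquad k\in\Lambda,
\]
then $W_1=W_2$ and $V_1(x)=V_2(x)$ for all $x\in\R^d$.
\end{theorem}

\begin{proof}
By Theorem~\ref{causal} the equality holds for all $k>0$. Proposition~\ref{high} gives $XW_1=XW_2$, so $W_1=W_2$. Formula (\ref{formula}) now applies to both potentials and shows that $S(k;V_1)=S(k;V_2)$ for large $k$. Proposition~\ref{high} and Lemma~\ref{xray}(i) then give $V_1=V_2$.
\end{proof}

\end{document}
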